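# Removing the determinant facets from $\mathfrak{gl}_N$ foams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beliakova, Hogancamp, Putyra and Wehrli proved that the bicategory of $\mathfrak{gl}_2$ foams is equivalent to the product of Bar-Natan's bicategory with $\mathbb Z$. We prove the corresponding theorem for every $N$, over $\mathbb Z$ and equivariantly, with a closed formula for the signs. We then extend it from the ball to all compact oriented 3-manifolds. For odd $N$ no hypothesis is needed. For even $N$ there is a 2-primary obstruction. For $N=2$ we determine exactly on which surfaces with boundary the equivalence survives.

## 1. Introduction

### Previous results

The main theorem of [BHPW] is an equivalence $\mathbf{Foam}_2\simeq \mathbf{BN}\times\mathbb Z$ between Blanchet's foams [Bl] and Bar-Natan's cobordisms [BN]. The functor deletes the 2-labelled facets and multiplies by a sign. The sign is computed as a ratio of two foam evaluations, after auxiliary choices.

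Under "Further generalizations", [BHPW] raises two problems:

1. Prove, for $N>2$, that $\mathfrak{gl}_N$ foams are equivalent to foams with labels at most $N-1$.
2. Compare the two theories in thickened surfaces and in general 3-manifolds.

A sequel on the second problem, for $N=2$, was announced there. To my knowledge it has not appeared.

The closest results I know are the following.

- Ehrig, Stroppel and Tubbenhauer [EST] compare several versions of the $N=2$ theory.
- For $N=3$, Lauda, Queffelec and Rose [LQR] construct a rescaled forgetful 2-functor on ladder foams.
- Queffelec and Wedrich [QW] study $\mathfrak{gl}_2$ foams over surfaces. They relate a truncation of these, modulo 2, to a quotient of Bar-Natan's category. They also show that non-orientable underlying surfaces behave differently in the two theories.
- Goertz, Marino and Wedrich [GMW] give a common construction of the Bar-Natan and $\mathfrak{gl}_N$ foam 2-categories.

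### New results

We use the Robert–Wagner evaluation $\langle F\rangle$ of closed $\mathfrak{gl}_N$ foams [RW] and the local relations it defines. A $\mathfrak{gl}_N$ foam is locally the jump locus of an integer *height function* $h$. An *$\mathfrak{sl}_N$ foam* is locally the jump locus of a $\mathbb Z/N$-valued function, so its labels are at most $N-1$. Deleting the $N$-labelled facets of $F$ gives its *reduction* $\bar F$, which is an $\mathfrak{sl}_N$ foam. Precise definitions are in §2 and §4.

For $N=2$ and $N=3$ our $\mathfrak{sl}_N$ theories are those of Bar-Natan and of Khovanov and Mackaay–Vaz (§8).

**Theorem A (folding formula).** Let $F\subset S^3$ be a decorated $\mathfrak{gl}_N$ foam with height function $h$. Let $F^\flat$ be the foam with height function $h-N\lfloor h/N\rfloor$; it has no $N$-labelled facets. Then
$$\langle F\rangle=(-1)^{\Phi(h)}\langle F^\flat\rangle ,$$
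where $\Phi(h)$ is the explicit Euler characteristic integral (3.3). It does not depend on the decorations.

**Theorem B (all ranks).** For every $N\ge2$, reduction multiplied by an explicit sign is a strict 2-functor and an equivalence of bicategories
$$\mathbf{Foam}(\mathfrak{gl}_N)\longrightarrow \mathbf{Foam}(\mathfrak{sl}_N)\times\mathbb Z .$$

This solves the first problem. The case $N=2$ is the theorem of [BHPW].

For a divisor $e$ of $N$, an *$e$-shading* of a foam is a globally defined height function modulo $e$. When $N/e$ is odd, we construct an evaluation $\langle\ \rangle_e$ of $e$-shaded $\mathfrak{sl}_N$ foams, and hence skein modules $\mathrm{Sk}^{\mathfrak{sl}}_e$. For odd $N$ one can take $e=1$, so that there is no shading.

**Theorem C (all oriented 3-manifolds).** Let $M$ be a compact connected oriented 3-manifold, $W$ a $\mathfrak{gl}_N$ web in $\partial M$, and $\xi$ a homology class of integral 2-chains bounded by $W$. Let $N/e$ be odd. If $e>1$, assume that $\partial M\ne\emptyset$ and that $e$ divides $\xi\cdot\gamma$ for every loop $\gamma$. Then reduction multiplied by the explicit sign (4.2) is an isomorphism
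$$\mathrm{Sk}^{\mathfrak{gl}}(M,W;\xi)\cong \mathrm{Sk}_e^{\mathfrak{sl}}(M,\bar W;\xi \bmod N).$$

**Corollary D (surfaces).** Let $\Sigma$ be a compact connected oriented surface with nonempty boundary, and let $\alpha\in H_1(\Sigma;\mathbb Z)$. Suppose that $N/e$ is odd and that $e$ divides $\alpha\cdot\beta$ for all $\beta\in H_1(\Sigma;\mathbb Z)$. Then signed reduction is an equivalence from the $\mathfrak{gl}_N$ foam category of closed webs of class $\alpha$ to the $\mathfrak{sl}_N$ foam category of closed webs of class $\alpha \bmod N$.

This covers every $\alpha$ when $N$ is odd. It covers every $\alpha$ and every $N$ when $\Sigma$ is planar.

**Theorem E (sharpness).**

1. Let $N/e$ be even, and work over the universal ground ring. There is no way to rescale $\langle F\rangle$, by a nonzero isotopy invariant of the undecorated $e$-shaded foam $F$, so that the result depends only on the $e$-shaded reduction.
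2. Let $N=2$, and work over a field of characteristic $\neq2$, with dot relation $x^2=ux+v$. Suppose $u^2+4v\neq0$ and $\xi\cdot\gamma$ is odd for some loop $\gamma$. Then no linear map from $\mathrm{Sk}^{\mathfrak{gl}}(M,W;\xi)$ to the Bar-Natan skein module sends each undecorated foam to a nonzero multiple of its reduction.
3. Let $N=2$, over a field of characteristic $\ne 2$, with $u,v$ arbitrary. Let $\Sigma$ be as in Corollary D. If some $\alpha\cdot\beta$ is odd, there is no linear functor of this form from the block $\alpha$ to Bar-Natan's category of $\Sigma$.

So, over such fields, the equivalence of [BHPW] extends to all blocks of $\Sigma$ if and only if $\Sigma$ is planar. Its $\mathfrak{sl}_3$ analogue extends in every genus. Non-orientable ambient manifolds are not treated here.

The height functions and potentials below generalize the shadings of [BHPW]. The main new ingredient is Lemma 3.1, which writes the Robert–Wagner sign as the integral of a pointwise expression.

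## 2. Foams as height functions

Fix $N\geq 2$, the ring $R=\mathbb Z[X_1,\dots,X_N]^{S_N}$, and a commutative $R$-algebra $\Bbbk$. Ambient manifolds are compact, connected and oriented. Everything is piecewise smooth and is a product near the boundary.

### Foams

A *simple polyhedron* in a 3-manifold $M$ is locally empty, a disc, three half-discs meeting along a seam, or the cone on the 1-skeleton of a tetrahedron. It cuts a neighbourhood of a point into at most four *sectors*, any two of which share a facet. Inspection of the models gives:

> $(\ast)$ If the sectors are sorted into $s$ nonempty groups, and the facets inside each group are deleted, the result is the local model with $s$ sectors.

A *$\mathfrak{gl}_N$ foam* is a simple polyhedron whose facets are cooriented and labelled by $1,\dots,N$, such that the signed sum of labels around each seam is zero. These are the usual embedded foams.

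On the universal cover, such a foam has a *height function* $h$, unique up to a constant. It is constant on complementary regions and increases by $a$ across a facet labelled $a$. Write $T(x)\subset\mathbb Z$ for the set of heights of the sectors at $x$. These heights are distinct, and $\max T(x)-\min T(x)\le N$.

An *$\mathfrak{sl}_N$ foam* is defined in the same way, with heights in $\mathbb Z/N$ and nonzero jumps. A facet has label $a\in\{1,\dots,N-1\}$ for one local coorientation and $N-a$ for the other. Webs in surfaces are defined likewise.

A *decoration* consists of finitely many marked points on facets with labels less than $N$. A marked point on a facet cooriented to have label $a$ carries an element of
$$A_a=\mathbb Z[x_1,\dots,x_N]^{S_a\times S_{N-a}}.$$
Reversing the coorientation interchanges the two blocks of variables. This form of decoration is taken from [QRSW]. It gives the same skein modules as the decorations of [RW], since $A_a$ is generated over $R$ by symmetric polynomials in the first block. Decorations on $N$-facets would be scalars, so we omit them.

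The *reduction* $\bar F$ has height function $h\bmod N$ and the same decorations. It is a foam by $(\ast)$. We call $F$ a *lift* of $\bar F$.

An *$e$-shading* is a $\mathbb Z/e$-valued function on the complement of the foam in $M$ that is locally a height function modulo $e$.

### The Robert–Wagner evaluation

A *colouring* $c$ of $F\subset S^3$ assigns to each facet labelled $a$ an $a$-element set of pigments in $\{1,\dots,N\}$. At each seam, the set on the thick facet must be the disjoint union of the other two.

The facets containing $i$ form a closed surface $F_i$. Those containing exactly one of $i,j$ form a closed surface $F_{ij}$. On $F_{ij}$, the $i$-part meets the $j$-part along circles. For $i<j$, call such a circle *positive* if a path crossing the two thin sheets in the direction of increasing height meets $j$ first. Let $\theta^+_{ij}$ be the number of positive circles. This is the convention of [RW] for one of the two rules converting coorientations into orientations, and we fix that rule.

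Put
$$\sigma(F,c)=\sum_j j\,\frac{\chi(F_j)}2+\sum_{i<j}\theta^+_{ij},\qquad
\langle F\rangle=\sum_c\frac{(-1)^{\sigma(F,c)}P(F,c)}{\prod_{i<j}(X_i-X_j)^{\chi(F_{ij})/2}} .$$
Here $P(F,c)$ is the product of the decorations. Each is evaluated with the pigments of its facet in the first block and the remaining pigments in the second. Robert and Wagner prove that $\langle F\rangle\in R$. We map it to $\Bbbk$.

### Skein modules

Suppose $F_1,\dots,F_n\subset M$ agree outside a ball $B$ whose boundary is transverse to them. Embed $B$ in $S^3$, preserving orientation. We call $\sum c_iF_i$ a *local relation* if
$$\sum c_i\langle (F_i\cap B)\cup E\rangle=0$$
for every decorated foam $E$ in the complementary ball with the matching boundary.

The module $\mathrm{Sk}^{\mathfrak{gl}}(M,W)$ is spanned over $\Bbbk$ by decorated foams bounded by $W$, modulo isotopy rel boundary and local relations. For a ball it is the Robert–Wagner state space of $W$.

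A foam is a 2-chain, and the relations preserve its homology class. So the module is a direct sum of modules $\mathrm{Sk}^{\mathfrak{gl}}(M,W;\xi)$, indexed by the classes $\xi\in H_2(M,W;\mathbb Z)$ with boundary $[W]$.

By Poincaré duality, two chains bounded by $W$ have the same class exactly when their height functions can be chosen so that the difference descends to $M$ and vanishes near $\partial M$. The same holds modulo $N$.

## 3. The folding formula

We use integration with respect to Euler characteristic [V]. If $f$ is constant on the open simplices $\Delta$ of a triangulation of $X$, put
$$\int_X f\,d\chi=\sum_\Delta(-1)^{\dim\Delta}f(\Delta).$$
This is additive and independent of the triangulation.

Suppose $X$ is compact, $\chi(X)$ is even, and $f$ is integer-valued with closed sublevel sets. Writing $f=\max f-\sum_{s<\max f}1_{\{f\le s\}}$ gives
$$\int_Xf\,d\chi\equiv\sum_{s<\max f}\chi(\{f\le s\})\pmod 2. \tag{3.1}$$

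Let $c$ be a colouring of $F\subset S^3$. Each cooriented surface $F_j$ is the jump locus of an integer function $H_j$. Choose the constants so that $\sum_j H_j=h$. Across a facet with pigment set $C$, the vector $H=(H_1,\dots,H_N)$ increases by the indicator vector $1_C$. Conversely, any such $H$ defines a colouring.

Let $\mu_j(x)$ be the least value of $H_j$ on the sectors at $x$, and put
$$r_j(x)=\#\{i\le j: H_i-H_j\text{ is constant near }x\}.$$

**Lemma 3.1.** $\displaystyle \sigma(F,c)\equiv\int_{S^3}\sum_j r_j\,\mu_j\,d\chi \pmod 2$.

*Proof.* By $(\ast)$, the set $\{\mu_j\le s\}$ is a compact 3-manifold. Its boundary is the part of $F_j$ where $H_j$ jumps from $s$ to $s+1$. A compact 3-manifold has half the Euler characteristic of its boundary, so (3.1) gives
$$\chi(F_j)/2\equiv\int_{S^3}\mu_j\,d\chi .$$

Now let $i<j$. Near a positive circle, $(H_i,H_j)$ takes the values $(0,0),(0,1),(1,1)$, up to translation. The two sheets of $F_{ij}$ there separate consecutive values, so $\mu_j$ is $0$ on one and $1$ on the other. Near a negative circle the values are $(0,0),(1,0),(1,1)$, and $\mu_j=0$ on both sheets. Elsewhere $\mu_j$ is locally constant on $F_{ij}$.

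Thus the positive circles are precisely the boundary circles of the subsurfaces $\{\mu_j\le s\}\cap F_{ij}$, each occurring once. These subsurfaces are orientable. The Euler characteristic of an orientable surface has the parity of its number of boundary circles. So (3.1) gives
$$\theta_{ij}^+\equiv\int_{F_{ij}}\mu_j\,d\chi .$$

Finally, $x\in F_{ij}$ exactly when $H_i-H_j$ is not constant near $x$. The total coefficient of $\mu_j(x)$ in $\sigma$ is therefore $j+(j-r_j(x))\equiv r_j(x)$. ∎

Put $w(a)=a(a+1)/2$. Let $T\subset\mathbb Z$ be nonempty, of diameter at most $N$. List the set $T+N\mathbb Z$ as
$$\cdots<t_{-1}<0\le t_0<t_1<\cdots .$$
If $\min T=t_n$, define
$$g(T)=\sum_{p=0}^{n-1}w(t_{p+1}-t_p), \tag{3.2}$$
where for $n<0$ the sum means $-\sum_{p=n}^{-1}$. Set
$$\Phi(h)=\int_{S^3}g(T(x))\,d\chi(x). \tag{3.3}$$

**Proof of Theorem A.** Write $\mathbf 1=(1,\dots,1)$. The assignment
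$$H\longmapsto H^\flat=H-\lfloor h/N\rfloor\mathbf 1$$
is a bijection between colourings of $F$ and of $F^\flat$. Indeed, each facet either keeps its coorientation and pigments, or reverses its coorientation and takes the complementary pigments, or is an $N$-facet and disappears. The bijection preserves $P$, the surfaces $F_{ij}$, and the functions $r_j$. It remains to compare signs.

Fix $x$. Any two sectors at $x$ share a facet. So the values of $H$ at $x$ form a chain in $\mathbb Z^N$, lying between $\mu(x)=(\mu_j(x))_j$ and $\mu(x)+\mathbf 1$. Adding all multiples of $\mathbf 1$ gives a bi-infinite chain $(\lambda_p)_{p\in\mathbb Z}$, in which $\lambda_p$ has coordinate sum $t_p$. Then $\mu(x)=\lambda_n$ and $\mu^\flat(x)=\lambda_0$.

Each step $\lambda_{p+1}-\lambda_p$ is the indicator vector of a set $C_p$ with $t_{p+1}-t_p$ elements. Over one period, these sets partition $\{1,\dots,N\}$. The function $H_i-H_j$ is constant near $x$ exactly when $i$ and $j$ lie in the same part. Hence $r_j(x)$ is the rank of $j$ within its part, and
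$$\sum_{j\in C_p}r_j(x)=1+2+\dots+|C_p|=w(t_{p+1}-t_p).$$
Summing over the steps from $\lambda_0$ to $\lambda_n$ gives
$$\sum_jr_j(x)\bigl(\mu_j(x)-\mu_j^\flat(x)\bigr)=g(T(x)).$$
By Lemma 3.1, corresponding terms of $\langle F\rangle$ and $\langle F^\flat\rangle$ differ by $(-1)^{\Phi(h)}$. ∎

## 4. A periodic sign

In a general 3-manifold, heights are defined only up to translation, so $g$ cannot be integrated. We replace it by a periodic function. Fix $e\mid N$ with $N/e$ odd.

Say that an integer $m$ *cuts* $T$ if $\min T<m\le\max T$. Say that a pair $m<m'$ *trisects* $T$ if $T$ meets each of $(-\infty,m)$, $[m,m')$ and $[m',\infty)$. Define
$$\nu(T)=w(N)\Big\lfloor\frac{\min T}e\Big\rfloor+(N+1)\sum_{m\text{ cuts }T}\Big\lfloor \frac me\Big\rfloor+\sum_{(m,m')\text{ trisects }T}\Big\lfloor \frac me\Big\rfloor ,$$
$$\psi(T)=\nu(T)+\sum_{s=0}^{N/e-1}g(T+se)\ \in\mathbb Z/2. \tag{4.1}$$

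**Lemma 4.1.** $\psi(T+e)=\psi(T)$.

*Proof.* Let $a_1,a_2,\dots$ be the gaps between consecutive elements of $T$, and let $d=\sum a_p$. Exactly $d$ integers cut $T$, and exactly $\sum_{p<q}a_pa_q$ pairs trisect it. So
$$\nu(T+e)-\nu(T)=w(N)+(N+1)d+\sum_{p<q}a_pa_q .$$
The sum in (4.1) changes by
$$g(T+N)-g(T)=w(N-d)+\sum_p w(a_p)=w(N)-d(N-d)-\sum_{p<q}a_pa_q,$$
where we used $w(a+b)=w(a)+w(b)+ab$. The two changes cancel modulo 2, since $d(N-d)\equiv(N+1)d$. ∎

Let $F\subset M$ be an $e$-shaded $\mathfrak{gl}_N$ foam. Use local height functions that lift the shading. Then $T(x)$ is defined up to translation by $e\mathbb Z$, so $\psi(T(x))$ is well defined.

By $(\ast)$, the points where a given $m$ cuts $T(x)$ locally form a cooriented surface. For $m\in e\mathbb Z$, these local surfaces patch together to an abstract compact orientable surface $Y(F)$ mapping to $M$. Its Euler characteristic is
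$$\chi(Y(F))=\int_M\#\{m\in e\mathbb Z: m\text{ cuts }T(x)\}\,d\chi .$$
The parity of $\chi(Y(F))$ is that of its number of boundary circles. It therefore depends only on the shaded boundary web. Define
$$\Psi_e(F)=\int_M\psi(T(x))\,d\chi+w(N)\Big\lfloor\frac{\chi(Y(F))}2\Big\rfloor\ \in\mathbb Z/2. \tag{4.2}$$

**Proposition 4.2.** Let $F\subset S^3$ be $e$-shaded, with a height function $h$ lifting the shading. Then
$$\Psi_e(F)\equiv\sum_{s=0}^{N/e-1}\Phi(h+se). \tag{4.3}$$
Moreover, $(-1)^{\Psi_e(F)}\langle F\rangle$ depends only on the $e$-shaded reduction of $F$.

*Proof.* We integrate the three terms of $\nu$.

For $m\in e\mathbb Z$, the boundaries of the 3-manifolds $\{\min T<m\}$ together make up $Y(F)$. By (3.1), the first term integrates to $w(N)\chi(Y(F))/2$ modulo 2.

The locus cut by a fixed $m$ is a closed orientable surface. The locus trisected by a fixed pair is a closed 1-manifold, by $(\ast)$. So the other two terms integrate to even numbers. This proves (4.3).

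Now let $F,F'$ have the same shaded reduction. Choose height functions lifting the shading with $h\equiv h'\pmod N$. At each point, $g(T)-g(T')$ is the signed sum of $w$ over the gaps of $T+N\mathbb Z$ between $\min T'$ and $\min T$. It is unchanged when $T$ and $T'$ are translated together. Hence
$$\Psi_e(F)-\Psi_e(F')\equiv\frac Ne\bigl(\Phi(h)-\Phi(h')\bigr)\equiv\Phi(h)-\Phi(h').$$
Since $F^\flat=F'^\flat$, Theorem A finishes the proof. ∎

**Definition 4.3.** For an $e$-shaded $\mathfrak{sl}_N$ foam $S\subset S^3$, put
$$\langle S\rangle_e=(-1)^{\Psi_e(F)}\langle F\rangle,$$
where $F$ is any lift of $S$ with the same shading.

Lifts exist. For example, an $N$-shaded $S$ has the *standard lift* $S^\flat$, with heights in $\{0,\dots,N-1\}$. By (4.3), $\langle S\rangle_N=\langle S^\flat\rangle$.

Under the hypotheses of Theorem C with $e>1$, fix a base point in $\partial M\setminus W$. Every foam of class $\xi$, or of class $\xi\bmod N$, then has a unique $e$-shading that vanishes there. Its restriction to $\partial M$ depends only on the class. Define $\mathrm{Sk}^{\mathfrak{sl}}_e$ as in §2, using $\mathfrak{sl}_N$ foams with these shadings and the evaluation $\langle\ \rangle_e$.

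## 5. Lifting

After an isotopy, we may regard the $N$-facets of a lift of $S$ as smooth surfaces in the closed regions of $S$. They meet facets and seams of $S$ transversally, and they miss vertices and marked points.

**Lemma 5.1 (extension).** Let $\rho:\pi_1(M)\to\mathbb Z$ be a homomorphism. Let $S$ be an $\mathfrak{sl}_N$ foam whose height function $\bar h$ has monodromy $\rho\bmod N$. Suppose that near a closed set $C\subset M$ we are given a lift of $S$, with a height function $h$ that lifts $\bar h$ and satisfies $h(\gamma x)=h(x)+\rho(\gamma)$. Then there is such a lift on all of $M$, agreeing with the given one near $C$. The same holds for webs in surfaces.

*Proof.* Work on the universal cover. A *potential* is a smooth real function $\varphi$ with $\varphi(\gamma x)=\varphi(x)+\rho(\gamma)$. Call it *generic* if each $k\in\mathbb Z$ is a regular value of $\varphi$ on every stratum in the closure of $\{\bar h\equiv k\}$. Marked points count as strata.

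For generic $\varphi$, define $h_\varphi(x)$ to be the integer congruent to $\bar h(x)$ in the interval $(\varphi(x),\varphi(x)+N)$. This is the height function of a lift of $S$. To see this, note that it has new jumps only where $\varphi=k$ in the closure of $\{\bar h\equiv k\}$. There the sector of residue $k$ is cut transversally into two sectors, of heights $k$ and $k+N$. All other sectors have heights strictly between these. This turns a point of a region, facet or seam into a point of a facet, a seam or a vertex, respectively.

Conversely, the given lift has this form near $C$. We first choose local potentials.

- Near a point where $T$ has diameter less than $N$, take a constant in $(\max T-N,\min T)$.
- Near a point where $T$ contains $k$ and $k+N$, extend the $N$-facet slightly to a surface transverse to $S$. Take $k$ plus a small defining function of this surface, positive on the side of height $k+N$.

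These local potentials satisfy $h-N<\varphi<h$ off the $N$-facets. On an $N$-facet they equal its lower height and have positive transverse derivative. These conditions are convex. So an equivariant partition of unity gives a generic potential near $C$ with $h_\varphi=h$.

Extend it equivariantly to the whole cover, again by a partition of unity. By Sard's theorem, a small perturbation supported away from $C$ makes it generic. ∎

**Lemma 5.2.** Every $\mathfrak{sl}_N$ foam $S$ bounded by $\bar W$, of class $\xi\bmod N$, has a lift bounded by $W$ of class $\xi$. Any two such lifts are connected by a finite sequence of such lifts, in which consecutive terms agree outside a ball.

*Proof.* Let $h_0$ be the height function of an integral chain representing $\xi$. Choose $\bar h$ so that $\bar h-h_0$ descends to $M$ and vanishes near $\partial M$, modulo $N$. Apply Lemma 5.1 to $h_0$ near $C=\partial M$. The resulting $h$ has the monodromy and boundary values of $h_0$, so it has class $\xi$.

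Let $F,F'$ be two such lifts. Choose height functions so that $h'-h$ descends to $M$ and vanishes near $\partial M$. Modulo $N$ this difference has no jumps, so it is constant. The constant is zero if $\partial M\neq\emptyset$. If $M$ is closed, translate $h'$ to make it zero.

Let $C_0$ be a closed collar of $\partial M$ near which $h=h'$. Cover the rest of $M$ by compact sets $C_1,\dots,C_n$, with $C_i$ in the interior of a ball $B_i\subset\operatorname{int}M$. Starting from $h^{(0)}=h$, we construct lifts $h^{(i)}$ that equal $h'$ near $C_0\cup\dots\cup C_i$.

Prescribe $h^{(i)}=h'$ near $C_i$, and prescribe $h^{(i)}=h^{(i-1)}$ near
$$C_0\cup\dots\cup C_{i-1}\cup(M\setminus\operatorname{int}B_i).$$
By induction, the two prescriptions agree near the intersection of these closed sets. Lemma 5.1 extends them to $M$. Finally $h^{(n)}=h'$. ∎

The first paragraph of the proof also applies to webs in a surface.

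## 6. Proof of Theorem C

Let $\Psi$ be a $\mathbb Z/2$-valued isotopy invariant of undecorated foams of class $\xi$. Call it *compatible* if, whenever $F_1,F_2$ agree outside a ball $B$,
$$\Psi(F_1)-\Psi(F_2)=\Psi_e\bigl((F_1\cap B)\cup E\bigr)-\Psi_e\bigl((F_2\cap B)\cup E\bigr) \tag{6.1}$$
for every closure $E$ in $S^3$. The closed foams are shaded by extending the shading on $B$.

The function $\Psi_e$ of (4.2) is compatible. Indeed, on each side of (6.1) the two values of $\chi(Y)$ have the same parity, so the floors can be dropped. Both sides are then given by the same integrals over $B$. Theorem C therefore follows from the next statement.

**Proposition 6.1.** For any compatible $\Psi$, the assignment $F\mapsto(-1)^{\Psi(F)}\bar F$ induces an isomorphism of the two modules in Theorem C.

*Proof.* Let $F_1,\dots,F_n$ agree outside $B$. By (6.1) and Definition 4.3, for every closure $E$,
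$$\sum_i c_i(-1)^{\Psi(F_i)}\bigl\langle(\bar F_i\cap B)\cup\bar E\bigr\rangle_e=\pm\sum_ic_i\bigl\langle (F_i\cap B)\cup E\bigr\rangle .$$
By Lemma 5.1, every $\mathfrak{sl}_N$ closure is of the form $\bar E$. Therefore
$$\sum c_iF_i\text{ is a local relation in }B\iff\sum c_i(-1)^{\Psi(F_i)}\bar F_i\text{ is a local relation in }B. \tag{6.2}$$
In particular, the map is well defined.

To define its inverse, send $S$ to $(-1)^{\Psi(F)}F$, where $F$ is a lift of class $\xi$. If two lifts agree outside a ball, (6.2) shows that they give the same element. By Lemma 5.2, a lift exists and all lifts give the same element. An isotopy of $S$ carries a lift along, so the element is invariant under isotopy.

Let $\sum c_iS_i$ be a local relation in $B$. Choose a lift $F_1$ of $S_1$ transverse to $\partial B$. By Lemma 5.1, its restriction to the outside of $B$ extends to a lift $F_i$ of each $S_i$. These lifts all have class $\xi$. By (6.2), $\sum c_i(-1)^{\Psi(F_i)}F_i$ is a local relation.

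So the second map is also well defined. The two maps are mutually inverse on generators. ∎

**Remark.** If $2=0$ in $\Bbbk$, Theorem A says that $\langle F\rangle$ itself depends only on $\bar F$. The same proof, with no shading and no sign, then gives an isomorphism for every $N$, $M$ and $\xi$.

## 7. Proofs of Theorem B and Corollary D

The objects of $\mathbf{Foam}(\mathfrak{gl}_N)$ are finite sets of cooriented labelled points in $(0,1)$. Its 1-morphisms are webs in the square. Its spaces of 2-morphisms are the skein modules of the cube, and both compositions are given by gluing.

Normalize heights to be zero on the left face $\{0\}\times[0,1]^2$. The *weight* of an object is the height at its right end.

Define $\mathbf{Foam}(\mathfrak{sl}_N)$ in the same way, with $e=N$. Regard $\mathbb Z$ as a discrete bicategory.

**Proof of Theorem B.** For a foam in the cube, put
$$\Phi^\circ(F)=\int_{[0,1]\times(0,1]\times(0,1]}g(T(x))\,d\chi .$$
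The intervals are half-open, so $\Phi^\circ$ is additive under both compositions. Since $\int_{(0,1]}d\chi=0$, it vanishes on identities and on traces of isotopies of webs. These include the associators and unitors. It is compatible in the sense of §6, because $\Psi_N\equiv\Phi$ on closed foams by (4.3).

Define $\mathcal P$ on objects, webs and foams by
$$\mathbf a\mapsto\bigl(\bar{\mathbf a},\lfloor\operatorname{wt}(\mathbf a)/N\rfloor\bigr),\qquad W\mapsto\bar W,\qquad F\mapsto(-1)^{\Phi^\circ(F)}\bar F .$$
This is a strict 2-functor. By Proposition 6.1 it is bijective on spaces of 2-morphisms.

If two objects have different weights, there are no webs between them or between their images. If they have equal weights, Lemma 5.1 lifts every web between their images. So $\mathcal P$ is an equivalence on each Hom category.

Finally, let $\mathcal E(-,k)$ take the standard lift of an object, web or foam, and add $|k|$ parallel $N$-labelled points, lines or sheets on the right. Coorient these according to the sign of $k$. Then $\Phi^\circ$ vanishes on the image of $\mathcal E$: we have $g=0$ on the standard lift, and the remaining part is a product. Hence $\mathcal P\mathcal E=\mathrm{id}$. So $\mathcal P$ is surjective on objects and is an equivalence, with inverse $\mathcal E$. ∎

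The usual degree of a foam is the degree of its decorations minus $\sum_{i<j}\chi(F_{ij})$, plus a boundary normalization. Reduction changes none of the $F_{ij}$, so $\mathcal P$ preserves degrees.

Applying $\mathcal P$ to the functorial coloured tangle invariants of [ETW] gives strictly functorial invariants built without $N$-labelled facets. For $N=2$ this is the application in [BHPW].

**Proof of Corollary D.** The morphism spaces are the skein modules of $\Sigma\times[0,1]$. This manifold has $H_2=0$ with any coefficients. So between two webs of class $\alpha$ there is exactly one class $\xi$, and exactly one class modulo $N$. The hypothesis on $\alpha$ is the hypothesis of Theorem C on $\xi$. Take the base point on $\partial\Sigma\times[0,1]$.

For $F:W_0\to W_1$, let $y(W_i)$ be the number of boundary circles of $Y(F)$ over $W_i$. It depends only on $W_i$. The function
$$\int_{\Sigma\times(0,1]}\psi(T(x))\,d\chi+w(N)\,\frac{\chi(Y(F))+y(W_1)-y(W_0)}2$$
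is compatible, additive under composition, and zero on identities. By Proposition 6.1 it defines a fully faithful functor. The functor is surjective on objects by the web version of Lemma 5.2. ∎

## 8. The classical theories

### $N=2$

An $\mathfrak{sl}_2$ foam is an unoriented surface. A 2-shading coorients it, from $0$ to $1$. Let a dot be the decoration $x=-x_1$ for this coorientation. Put
$$y_i=-X_i,\qquad u=y_1+y_2,\qquad v=-y_1y_2 .$$
Reversing the coorientation replaces $x$ by $u-x$.

The standard lift has no seams. The Robert–Wagner formula is multiplicative over its components, and a component $Z$ with $n$ dots contributes
$$\sum_{i=1}^2y_i^n\,(2y_i-u)^{-\chi(Z)/2}. \tag{8.1}$$
This is Bar-Natan's evaluation. It satisfies his relations:

- a sphere is $0$, and a sphere with one dot is $1$;
- $x^2=ux+v$;
- a tube equals $x_p+x_q-u$ applied to the two discs obtained by cutting it, where $p$ and $q$ are points on these discs.

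It is standard that these relations reduce any surface in a ball to a combination of unions of discs with at most one dot each, and that the gluing pairing on these is perfect. So they generate all local relations.

Thus $\mathbf{Foam}(\mathfrak{sl}_2)=\mathbf{BN}$, and $\mathrm{Sk}^{\mathfrak{sl}}_2$ is the corresponding homology summand of the Bar-Natan skein module of [AF].

### $N=3$

Coorient each facet of an $\mathfrak{sl}_3$ foam so that it has label 1. There are no vertices, and three coherently oriented facets meet at each seam. These are Khovanov's foams [Kh].

**Proposition 8.1.** Both $\langle S\rangle_3$ and $\langle S\rangle_1$ equal the universal $\mathfrak{sl}_3$ evaluation $Z(S)$ of [Kh, MV].

*Proof.* The evaluation $Z$ is defined by cutting necks around every seam. It uses the Frobenius algebra $R[x]/\prod_i(x-X_i)$, whose trace takes $1,x,x^2$ to $0,0,-1$. The theta foam is the alternating form with value $1$ on $(1,x,x^2)$. We order the facets at a seam cyclically by increasing height.

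Over $\mathbb Q(X_1,X_2,X_3)$ the algebra has a basis of three idempotents. Write $\delta_{ij}=\delta_{ji}=X_i-X_j$ for $i<j$. The $i$-th idempotent has trace
$$\varepsilon_i=(-1)^i\Big/\prod_{j\ne i}\delta_{ij}.$$
The theta foam on idempotents $a,b,c$ is $-\operatorname{sgn}(abc)/(\delta_{12}\delta_{13}\delta_{23})$ if they are distinct, and zero otherwise.

So $Z(S)$ is a sum over colourings of the facets by single pigments. Let $S_i$ be the union of the facets with pigment $i$. Let $n$ be the number of seams, and let $n_-$ be the number at which $(a,b,c)$ is an odd permutation. A facet of genus $k$ with $l$ boundary circles contributes $\varepsilon_i^{1-k-l}$. Hence a colouring contributes
$$P\,\frac{(-1)^{n+n_-}}{(\delta_{12}\delta_{13}\delta_{23})^n}\prod_i\varepsilon_i^{(\chi(S_i)-n)/2}
=\frac{(-1)^{\chi(S_1\cup S_3)/2+n_-}\,P}{\prod_{i<j}\delta_{ij}^{\chi(S_i\cup S_j)/2}} .$$

Now choose a 3-shading and let $F=S^\flat$. Then $F_{ij}=S_i\cup S_j$, so only the signs need comparing.

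Let $U$ be the union of the facets between heights $2$ and $0$, and let $U_i$ be the union of those with pigment $i$. In $F$ these facets carry the complementary pigments, so
$$\chi(F_i)=\chi(S_i)+\chi(U)-2\chi(U_i).$$
It follows that
$$\sum_jj\,\chi(F_j)/2\equiv\chi(S_1\cup S_3)/2+\chi(U_2).$$

At a seam, let $a,b,c$ be the pigments between heights $0$ and $1$, $1$ and $2$, and $2$ and $0$. Modulo 2, $\chi(U_2)$ counts the seams with $c=2$, and $\sum\theta_{ij}^+$ counts those with $a>b$. Exactly one of these two conditions holds for $213$, $321$ and $132$. Neither holds for $123$ and $231$, and both hold for $312$. So the two counts add up to $n_-$ modulo 2.

Thus $\langle S\rangle_3=Z(S)$ for every shading. By Theorem A, $(-1)^{\Phi(h+s)}\langle F\rangle=Z(S)$ in $R$ for $s=0,1,2$. Either $\langle F\rangle=Z(S)=0$, or the three signs agree. In both cases (4.3) gives $\langle S\rangle_1=Z(S)$. ∎

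## 9. Proof of Theorem E

### Part 1

Write $N=2n$, so that $e\mid n$. We shall find a foam $F\subset S^3$, with heights $h$ in $\{0,\dots,N-1\}$, and a rotation $\tau$ of $S^3$, such that
$$h':=h\circ\tau+n\equiv h\pmod N\qquad\text{and}\qquad\Phi(h')\text{ is odd}. \tag{9.1}$$

This suffices. The foam $F'$ defined by $h'$ is isotopic to $F$ as an undecorated $e$-shaded foam, so the two would be rescaled by the same factor. They also have the same shaded reduction. But Theorem A gives $\langle F'\rangle=-\langle F\rangle$ for every decoration of that reduction. This is a contradiction as soon as some decoration has $\langle F\rangle\neq0$.

Such a decoration exists. First, $F$ has a colouring: give a facet between heights $s<t$ the pigments $s+1,\dots,t$. Over $\mathbb Q(X_1,\dots,X_N)$, each $A_a$ splits into idempotents indexed by pigment sets. Decorating every facet by the appropriate idempotent isolates the nonzero term of this colouring. By multilinearity, some decoration over $R$ has nonzero evaluation.

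*The case $n$ odd.* Take an equatorial sphere separating heights $0$ and $n$. Let $\tau$ interchange the two balls. Then $\Phi(h')=2w(n)-w(N)$, which is odd since $w(N)=n(2n+1)$.

*The case $n$ even.* On the unit sphere in $\mathbb R^3\cup\{\infty\}$, the circles $z=0$ and $z=xy$ meet in four points. They cut the sphere into two quadrilaterals and four bigons.

Cut the inner ball along the disc $z=0$. Give the upper half height $0$ and the lower half height $n$. Cut the outer ball along the radial cone from the circle $z=xy$ to $\infty$. Give the side over $z>xy$ height $1$ and the other side height $n+1$. The rotation $\tau(x,y,z)=(x,-y,-z)$ satisfies the congruence in (9.1).

The function $h'$ takes values in $[n,n+N-1]$. So, for $h'$, the value $g(T)$ is the sum of $w$ over the gaps of $T+N\mathbb Z$ that start at $0$ or at $1$. These gaps occur on the closed regions $\{h=0\}$ and $\{h=1\}$ respectively, as follows.

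| Start of gap | Locus | Length of gap | $\int d\chi$ |
|---|---|---|---|
| 0 | closed quadrilateral facing height $1$ | $1$ | $1$ |
| 0 | inner disc minus two closed arcs | $n$ | $-1$ |
| 0 | two open bigons facing height $n+1$ | $n+1$ | $2$ |
| 0 | open region | $N$ | $-1$ |
| 1 | two closed bigons facing height $n$ | $n-1$ | $2$ |
| 1 | outer disc minus two closed arcs | $n$ | $-1$ |
| 1 | open quadrilateral facing height $0$ | $N-1$ | $1$ |
| 1 | open region | $N$ | $-1$ |

Therefore $\Phi(h')\equiv w(1)+w(N-1)=1+n(N-1)$, which is odd. ∎

### Part 2

Represent $\xi\bmod2$ by a surface $S$ bounded by $\bar W$. Tube its components together to make it connected. Some loop meets $S$ an odd number of times, so $M\setminus S$ is connected.

Hence there is an arc, with interior disjoint from $S$, that joins two nearby points $p,q\in S$ and approaches them from opposite sides. Let $S'$ be obtained from $S$ by adding a tube along this arc. Let $F'$ be a lift of $S'$ of class $\xi$.

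**The foam $F'$ is zero.** Let $B$ be a ball neighbourhood of the arc. By Lemma 5.1, $S$ has a lift $F$ that agrees with $F'$ outside $B$. Theorem C for the ball $B$, together with neck cutting, gives
$$F'=\pm(x_p+x_q-u)F .$$
Here the dots refer to a shading of $B$, which we choose so that both coorientations point towards the arc.

These coorientations are opposite along a short path in $S$ from $p$ to $q$. Sliding a decoration along a cooriented facet of the reduction is a local relation, since it changes no term $P(F,c)$. Thus $x_q=u-x_p$ on $F$, and $F'=0$.

**The surface $S'$ can be chosen nonzero.** In an algebraic closure of the field, let $y_1,y_2$ be the roots of $y^2=uy+v$. Choose $\kappa_i$ with $\kappa_i^2=2y_i-u$. These are nonzero, and $\kappa_2^2=-\kappa_1^2$.

Assign to a connected surface $Z$ with $n$ dots the value
$$\sum_i y_i^n\kappa_i^{-\chi(Z)},$$
and extend multiplicatively. This extends (8.1) to non-orientable surfaces and surfaces with boundary, in the manner of [TT]. It respects the sphere and dot relations. It respects neck cutting because $y_i+y_j-u$ equals $\kappa_i^2$ for $i=j$ and $0$ otherwise. So it is a linear functional on the Bar-Natan skein module.

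Its value on $S'$ is $\kappa_1^m+\kappa_2^m$, where $m=-\chi(S')$. If this vanishes, first add a trivial handle to $S$. The value then becomes $2\kappa_1^{m+2}\ne0$.

We have found a vanishing foam whose reduction is nonzero, so no map of the stated form exists. ∎

### Part 3

Represent $\alpha\bmod2$ by a connected simple closed curve $c$. It is nonseparating. Lift it to a web $W$ of class $\alpha$. Apply the construction of Part 2 to $S=c\times[0,1]$. The vanishing of $F'$ did not use the discriminant. So we obtain a vanishing endomorphism of $W$ whose reduction equals $(2x-u)S$ in Bar-Natan's category. It remains to show that this element is nonzero.

Replacing $x$ by $x-u/2$, we may assume $u=0$. If $v\neq0$, the functional of Part 2 takes the value $2v$ on $x^2S$. Adding a dot near the boundary is a linear operation, so $xS\ne0$.

For $v=0$ we use the non-negativity of degrees, as in [QW]. Work first over $\Bbbk[v]$, with $v$ an indeterminate of degree 4. Give a surface the degree $-\chi+2\cdot\#\text{dots}$. The previous argument shows that $xS\neq0$, and this element has degree 2.

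The skein module is zero in negative degrees. Indeed, every sphere in $\Sigma\times[0,1]$ bounds a ball, and it can be removed together with its contents at the cost of a scalar in $\Bbbk[v]$. There are no disc components, since $c$ is essential. There are no projective planes, since $H_2(\Sigma\times[0,1];\mathbb Z/2)=0$. All remaining components have $\chi\le0$.

Hence $xS$ is not a multiple of $v$, and it remains nonzero after setting $v=0$. ∎
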